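\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[2-D Navier-Stokes system with variable viscosity]
{A short proof of global well-posedness for the 2-D density-dependent
Navier-Stokes system with nearly constant viscosity}
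\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abidi and Zhang proved that the 2-D inhomogeneous incompressible Navier-Stokes
system has a unique global solution when $u_0\in\dot H^{-2\delta}\cap H^1$,
$\rho_0-1\in L^2\cap L^\infty\cap\dot W^{1,r}$, $\rho_0$ has a positive lower
bound, and $\|\mu(\rho_0)-1\|_{L^\infty}$ is small in terms of the data. We give
a short proof, which includes their explicit smallness condition, the
$L^1(\R^+;\dot B^0_{\infty,1})$ estimate of $\na u$, and the propagation of
Sobolev regularity. A finite difference estimate in $L^p$, with $p$ large, shows
that $\|\na u\|_{L^\infty}$ depends on the H\"older norm of the density only
through a power of size $1/p$. The Lipschitz bound then follows by integrating
one differential inequality.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} Inhomogeneous Navier-Stokes system, variable viscosity,
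Lipschitz estimate.

\noindent{\sl AMS Subject Classification:} 35Q30, 76D03.

\section{Introduction}

This paper concerns the Cauchy problem for an incompressible fluid in the plane
whose viscosity is a function of its density:
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0,\qquad (t,x)\in\R^+\times\R^2,\\
\pa_t(\rho u)+\dive(\rho u\otimes u)-\dive(2\mu(\rho)d)+\na\Pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\Pi$, and
$d=d(u)=\frac12(\na u+\na u^T)$. We assume throughout that
$\mu\in W^{1,\infty}(\R^+)$ is positive and that $\mu(1)=1$.

For constant viscosity and density bounded away from zero, global well-posedness
in two dimensions goes back to Ladyzhenskaya and Solonnikov \cite{LS}. It was
extended to rougher data by Danchin \cite{Da} and by Paicu, Zhang and Zhang
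\cite{PZZ}. For variable viscosity, Lions \cite{Li} constructed global weak
solutions. Desjardins \cite{De} showed on the torus that they keep $H^1$
regularity when
\[
\e:=\|\mu(\rho_0)-1\|_{L^\infty}
\]
is small, and he estimated $\na u$ in $L^p$ for $p$ up to a multiple of $1/\e$.
Huang and Paicu \cite{HP} obtained decay estimates in the plane. Abidi and Zhang
\cite{AZ} reached the bound $\na u\in L^1(\R^+;L^\infty)$, and with it global
regularity and uniqueness.

Later work under a smallness condition on $\e$ treats discontinuous densities
\cite{PZ,GG,GGL} and densities with vacuum \cite{GGL,FLW,PW}. Liao and Zimmermann
\cite{LZ} allow large variations of the viscosity, under a smallness condition
that involves the velocity.

Our aim is a short proof of the main theorem of \cite{AZ}, which is Theorem 1.2
of the arXiv version. We prove it in the following form, where $[\,\cdot\,]_\alpha$
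is the H\"older seminorm of order $\alpha$.

\begin{thm}\label{main}
Let $0<m\le M$ and $\alpha\in(0,\frac12]$. There are positive constants $\e_0$
and $\bar C$, depending only on $m$, $M$, $\|\mu'\|_{L^\infty}$ and $\alpha$, with
the following property. Let $\delta\in(0,\frac12)$ and $2<r<\frac2{1-2\delta}$.
Let $u_0\in\dot H^{-2\delta}\cap H^1(\R^2)$ be solenoidal, and let
$\rho_0-1\in L^2\cap\dot W^{1,r}(\R^2)$ with $m\le\rho_0\le M$ and
$[\rho_0]_\alpha<\infty$ (which is automatic if $\alpha\le1-\frac2r$). Set
\begin{gather*}
E_0=\|u_0\|_{\dot H^{-2\delta}}^2+\|\na u_0\|_{L^2}^2+\|u_0\|_{L^2}^4
+\|\rho_0-1\|_{L^2}^4,\\
H_0=1+[\rho_0]_\alpha,\qquad N=(H_0E_0/\delta)^{1/2}\exp(\bar CE_0).
\end{gather*}
If
\begin{equation}\label{small}
\|\mu(\rho_0)-1\|_{L^\infty}\Bigl(\frac1\delta+N\Bigr)\le\e_0,
\end{equation}
then \eqref{NS} has a unique global solution such that
\begin{equation}\label{class}
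\begin{gathered}
\rho-1\in C_b([0,\infty);L^2\cap L^\infty\cap\dot W^{1,r}),\qquad
u\in C_b([0,\infty);H^1),\\
\na^2u,\ \pa_tu,\ \na\Pi\in L^1(\R^+;L^2).
\end{gathered}
\end{equation}
This solution satisfies
\begin{equation}\label{lip}
\|\na u\|_{L^1(\R^+;L^\infty)}\le\bar CN,\qquad
\|\na u\|_{L^1(\R^+;\dot B^0_{\infty,1})}\le\bar CN\Bigl(\frac1\delta+N\Bigr).
\end{equation}
If moreover $s>1$, $\mu\in W^{2+[s],\infty}(\R^+)$, $\rho_0-1\in H^{s+1}$ and
$u_0\in H^s$, then $\rho-1\in C([0,\infty);H^{s+1})$ and
$u\in C([0,\infty);H^s)\cap\wt L^1_{loc}(\R^+;H^{s+2})$.
\end{thm}

\begin{rmk}\label{compare}
The hypothesis of \cite{AZ} is $\e(1/\delta+4\bar C^2Q)\le\e_0$, where
\[
Q=C_0\bigl(1+\|\rho_0\|_{B^\beta_{\infty,\infty}}\bigr)\exp(\bar CC_0).
\]
Here $\beta>2/q$ for some $q>1/\delta$, and $C_0\ge E_0$ is obtained from $E_0$
by multiplying $\|\na u_0\|_{L^2}^2$ by $\exp(C\|u_0\|_{L^2}^4)$. We regard
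$\beta$ as fixed and let the constants depend on it, as they do in the proof in
\cite{AZ}. With $\alpha=\min(\beta,\frac12)$ we have
$N\le C(Q/\delta)^{1/2}\le C(1/\delta+Q)$. So that hypothesis, with a smaller
$\e_0$, implies \eqref{small}, and \eqref{lip} gives
\begin{equation}\label{lipQ}
\|\na u\|_{L^1(\R^+;\dot B^0_{\infty,1})}\le C_\delta\bigl(Q+Q^{1/2}\bigr).
\end{equation}
\end{rmk}

\begin{rmk}
The statement in \cite{AZ} is printed with $H^{-2\delta}$ for
$\dot H^{-2\delta}$, with $u\in L^1(\R^+;H^2)$ for $\na^2u\in L^1(\R^+;L^2)$, and
with $2\bar CQ$ on the right of \eqref{lipQ}. Our changes are necessary, as the
following example shows. Take $\rho_0=1$ and the radial vorticity given by
$\hat\omega_0=\lambda\sqrt\delta\,|\xi|^{3\delta}\mathbf 1_{|\xi|\le1}$, with
$0<\lambda\le1$. Then $\e=0$, $u=e^{t\Delta}u_0$, and $Q\approx\lambda^2$
uniformly in $\delta$. The norm $\|u(t)\|_{L^2}$ behaves like $t^{-3\delta/2}$,
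which is not integrable at infinity. Also
$\int_0^\infty\omega(t,0)\,dt=c\lambda/\sqrt\delta$. Letting $\lambda\to0$ shows
that the term $Q^{1/2}$ is needed. Letting $\delta\to0$ shows that $C_\delta$ must
depend on $\delta$, and that no bound holds in terms of $\|u_0\|_{H^1}$ alone, so
the negative norm must be homogeneous.
\end{rmk}

The only result on \eqref{NS} that we quote is local existence for regular data,
which is also the starting point of \cite{AZ}. Let $\cE^s_T$ be the class of
$(\rho,u)$ with $\rho-1\in C([0,T];H^{s+1})$ and
$u\in C([0,T];H^s)\cap\wt L^1_T(H^{s+2})$.

\begin{thm}[Abidi \cite{Ab}; Danchin \cite{Da} for constant $\mu$]\label{local}
Let $\mu$ be smooth and positive, and let $s>1$. If $\rho_0-1\in H^{s+1}(\R^2)$,
$\inf\rho_0>0$ and $u_0\in H^s(\R^2)$ is solenoidal, then \eqref{NS} has a unique
solution in $\cE^s_T$ for some $T>0$.
\end{thm}

\noindent{\bf Scheme of the proof and organization of the paper.}
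Let $V(t)=\int_0^t\|\na u\|_{L^\infty}\,dt'$. To bound $V'$ one needs some
regularity of $\rho$, while $[\rho(t)]_\alpha$ may grow like $e^{\alpha V(t)}$. We
apply Desjardins' $L^p$ estimate to finite differences, as in Nirenberg's
translation method. For large $p\le c/\e$ this gives, at each fixed time,
\[
\|\na u(t)\|_{L^\infty}\le C\bigl(1+[\rho(t)]_\alpha\bigr)^{\frac2{\alpha p}}
(1+t)^{\frac1p}g(t),
\]
where $C$ is independent of $p$ and $g$ is controlled by energy estimates. Hence
$V'\le fe^{2V/p}$, with $\int f\,dt$ bounded independently of $p$, and $V$ stays
bounded once $p\ge4\int f\,dt$. This argument, given in Section \ref{sec3},
replaces the parabolic estimate in Besov spaces, the paraproduct decompositions
and the logarithmic interpolations of \cite[Section 3]{AZ}.

Section \ref{sec2} contains the energy estimates. Decay is proved by Schonbek's
Fourier splitting \cite{Sc}. In \cite{HP,AZ} one first proves logarithmic decay
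and then improves it, following Wiegner \cite{Wi}. Here Hardy's inequality gives
the algebraic rate in one step; see \cite{Liu} for another direct method when the
viscosity is constant. The two estimates for the material derivative follow
Hoff's method \cite{Ho}, which Paicu and Zhang \cite{PZ} applied to \eqref{NS}. We
test with the solenoidal part of the material derivative, and we need no
Hardy-BMO duality.

Section \ref{sec4} proves a blow-up criterion in $H^s$ with no estimate of the
pressure. Theorem \ref{main} is proved in Section \ref{sec5}, where the uniqueness
argument is essentially that of \cite{AZ}. The appendix contains the
Littlewood-Paley facts that we use.

\medskip
\noindent{\bf Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\w t=1+t$, and
$\dot f=D_tf=\pa_tf+u\cdot\na f$. The Leray projector is $\PP$, and $\QQ=I-\PP$.
Our conventions are $(\na w)_{ij}=\pa_jw^i$ and $(\dive F)_i=\pa_jF_{ij}$. We often
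write $\mu$ for $\mu(\rho)$. In Sections \ref{sec2} and \ref{sec3}, the constants
$C$ and $c$, and those implicit in $\lesssim$, depend only on $m$, $M$,
$\|\mu'\|_{L^\infty}$ and $\alpha$. Ladyzhenskaya's inequality
$\|f\|_4^2\lesssim\|f\|_2\|\na f\|_2$ is used without comment.

\section{Basic estimates}\label{sec2}

We call a solution on $[0,T)$ \emph{smooth} if the function $\mu(\cdot)$ is smooth
and $(\rho,u)\in\cE^6_{T'}$ for all $T'<T$. Since $w\mapsto\PP(\rho w)$ is an
isomorphism on solenoidal fields in $H^k$ for $0\le k\le4$, the equations then
give $u\in C^1(H^4)\cap C^2(H^2)$ and $\na\Pi\in C^1(H^2)$. This justifies the
computations below.

In this section and the next, $(\rho,u)$ is a smooth solution on $[0,T)$ with data
as in Theorem \ref{main}. No bound will depend on $T$. The equations read
\begin{equation}\label{mat}
\dot\rho=\dot\mu=0,\qquad\rho\dot u=\dive(2\mu d)-\na\Pi.
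\end{equation}
Thus $m\le\rho\le M$, $\|\mu-1\|_\infty=\e$ and $\|\rho-1\|_2=\|\rho_0-1\|_2$ at
all times.

For a matrix field $F$ let $\cT F=\na\Delta^{-1}\PP\dive(F+F^T)$. The symbol of
$\cT$ is homogeneous of degree zero and smooth away from the origin. By Mikhlin's
theorem \cite[Theorem 6.2.7]{Gr}, there is an absolute constant $c_*\ge1$ such that
\begin{equation}\label{CZ}
\|\cT F\|_p\le c_*p\,\|F\|_p,\qquad2\le p<\infty.
\end{equation}
We take $\e_0\le1/(8c_*)$, so that $8c_*\e\le1$ and $\frac12\le\mu\le\frac32$. Since
$2\|d(w)\|_2^2=\|\na w\|_2^2$ for solenoidal $w$, testing \eqref{mat} with $u$ gives
\begin{equation}\label{energy}
\frac d{dt}\|\sqrt\rho\,u\|_2^2+\|\na u\|_2^2\le0,\qquad
\sup_t\|u\|_2^2+\int_0^T\|\na u\|_2^2\,dt\lesssim\|u_0\|_2^2.
\end{equation}
The first lemma is due to Desjardins \cite{De}.

\begin{lem}\label{stokes}
The field $G=\cT(\mu\na u)$ satisfies
\begin{equation}\label{G}
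\na u+\cT\bigl((\mu-1)\na u\bigr)=G,\qquad\|G\|_2\lesssim\|\na u\|_2,\qquad
\|\na G\|_k\lesssim\|\dot u\|_k\quad(k=2,4).
\end{equation}
If $2\le p<\infty$ and $2c_*p\,\e\le1$, then $\|\na u\|_p\le2\|G\|_p$. In particular
\begin{equation}\label{L4}
\|\na u\|_4^2\lesssim\|\na u\|_2\|\dot u\|_2.
\end{equation}
\end{lem}

\begin{proof}
We have $\cT\na u=\na u$, and $\na G=\na^2\Delta^{-1}\PP(\rho\dot u)$ by
\eqref{mat}. This gives \eqref{G}. By \eqref{CZ},
$\|\cT((\mu-1)\na u)\|_p\le\frac12\|\na u\|_p$, which gives the $L^p$ bound. The
case $p=4$ is \eqref{L4}.
\end{proof}

For $0<\gamma\le\delta$ we write $C_\gamma=C(1-2\gamma)^{-2}$ and
$K_\gamma=C_\gamma E_0\exp(C_\gamma E_0)$, where $C$ may increase from line to
line. Note that $\|u_0\|_2^2\le E_0$ and $\|u_0\|_{\dot H^{-2\gamma}}^2\le E_0$.

\begin{prop}\label{decay}
For $0<\gamma\le\delta$,
\[
\sup_t\w t^{2\gamma}\|u\|_2^2+\int_0^T\w t^{2\gamma}\|\na u\|_2^2\,dt\le K_\gamma.
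\]
\end{prop}

\begin{proof}
Let $z=\PP((\rho-1)u)$. Since $u+z=\PP(\rho u)$, the momentum equation gives
\[
(\pa_t-\Delta)(u+z)=-\Delta z+\PP\dive\bigl(2(\mu-1)d-\rho u\otimes u\bigr).
\]
By the Cauchy-Schwarz inequality and \eqref{energy}, for each $\xi$,
\[
\|\hat z(\cdot,\xi)\|_{L^\infty_t}+\|\cF((\mu-1)d)(\cdot,\xi)\|_{L^2_t}
\lesssim\|\rho_0-1\|_2\|u_0\|_2\le E_0^{1/2}.
\]
The functions $|\xi|^2e^{-t|\xi|^2}$ and $|\xi|e^{-t|\xi|^2}$ have norm at most $1$
in $L^1_t$ and $L^2_t$ respectively. Duhamel's formula therefore yields
\[
|\hat u(t,\xi)|\le|\hat u_0(\xi)|+CE_0^{1/2}
+|\xi|\int_0^t|\cF(\rho u\otimes u)(t',\xi)|\,dt'.
\]
Put $\Phi(t)=\int_0^t\|u\|_2\|\na u\|_2\,dt'$, so that
$\int_0^t\|\rho u\otimes u\|_2\,dt'\lesssim\Phi(t)$. Splitting frequencies at
$|\xi|=R$, we get
\[
\|u(t)\|_2^2\le R^{-2}\|\na u(t)\|_2^2+C\int_{|\xi|\le R}|\hat u_0|^2\,d\xi
+CR^2\bigl(E_0+\Phi(t)^2\bigr).
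\]
Choose $R^2=2M/\w t$ and let $y=\w t^{2\gamma}\|\sqrt\rho\,u\|_2^2$. By
\eqref{energy},
$y'+\w t^{2\gamma}\|\na u\|_2^2\le2\gamma M\w t^{2\gamma-1}\|u\|_2^2$. As
$\gamma<\frac12$, it follows that
\begin{equation}\label{y}
y'+\tfrac12\w t^{2\gamma}\|\na u\|_2^2\lesssim
2\gamma\w t^{2\gamma-1}\int_{|\xi|^2\le2M/\w t}|\hat u_0|^2\,d\xi
+\w t^{2\gamma-2}\bigl(E_0+\Phi^2\bigr).
\end{equation}
By Fubini's theorem, the time integral of the first term on the right is at most
$(2M)^{2\gamma}\|u_0\|_{\dot H^{-2\gamma}}^2$. For the last term we use Hardy's
inequality, which follows from an integration by parts and the Cauchy-Schwarz
inequality:
\[
\int_0^\tau\w t^{2\gamma-2}\Phi^2\,dt
\le\frac4{(1-2\gamma)^2}\int_0^\tau\w t^{2\gamma}(\Phi')^2\,dt
\le C_\gamma\int_0^\tau y\,\|\na u\|_2^2\,dt.
\]
Integrating \eqref{y} thus gives
\[
y(\tau)+\frac12\int_0^\tau\w t^{2\gamma}\|\na u\|_2^2\,dt
\le C_\gamma E_0+C_\gamma\int_0^\tau y\,\|\na u\|_2^2\,dt.
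\]
Gronwall's lemma and \eqref{energy} finish the proof.
\end{proof}

\begin{prop}\label{hoff}
For $0<\gamma\le\delta$,
\[
\sup_t\w t^{1+2\gamma}\|\na u\|_2^2
+\int_0^T\w t^{1+2\gamma}\bigl(\|\dot u\|_2^2+t\|\na\dot u\|_2^2\bigr)\,dt
\le K_\gamma.
\]
\end{prop}

\begin{proof}
Let $A=\na u$. For a vector field $w$ and a matrix field $F$, direct computation
gives
\begin{equation}\label{id}
\begin{gathered}
\na\dot w=D_t\na w+(\na w)A,\qquad\dive(Aw)=\tr\bigl((\na w)A\bigr),\\
D_t\dive F=\dive(\dot F-FA^T).
\end{gathered}
\end{equation}
If $w$ is a gradient, then so is $\dot w+A^Tw=\pa_tw+\na(u\cdot w)$, and hence
\begin{equation}\label{grad}
\PP\dot w=-\PP(A^Tw).
\end{equation}
Since $A$ is a traceless $2\times2$ matrix, $A^2$ is a multiple of the identity
and $\tr A^3=0$. From $\dot A=\na\dot u-A^2$ we get $\dot d=d(\dot u)-A^2$ and
$\dive\dot u=\tr A^2$.

Write $\dot u=v+b$, where $v=\PP\dot u$ and $b=\QQ\dot u=\QQ(u\cdot\na u)$. Then
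$\dive b=\tr A^2$, and \eqref{L4} gives
\begin{equation}\label{b}
\|b\|_2\le\|u\|_4\|\na u\|_4\lesssim\|u\|_2^{1/2}\|\na u\|_2\|\dot u\|_2^{1/2},
\qquad\|\na b\|_2\lesssim\|\na u\|_2\|\dot u\|_2.
\end{equation}

\emph{Step 1.} We test \eqref{mat} with $v$ and use
$\frac d{dt}\int\mu|d|^2=\int2\mu d:(\na\dot u-A^2)$. This gives
\[
\frac d{dt}\int\mu|d|^2+\int\rho|\dot u|^2
=\int\rho\dot u\cdot b+\int2\mu d:(\na b-A^2).
\]
By \eqref{L4}, \eqref{b} and Young's inequality, the right side is at most
\[
\frac m2\|\dot u\|_2^2+C(1+\|u_0\|_2^2)\|\na u\|_2^2\int\mu|d|^2.
\]
Multiply by $\w t^{1+2\gamma}$. Proposition \ref{decay} controls the term in which
the weight is differentiated, and
$(1+\|u_0\|_2^2)\int_0^T\|\na u\|_2^2\,dt\lesssim E_0$. By Gronwall's lemma,
\begin{equation}\label{H1}
\sup_t\w t^{1+2\gamma}\|\na u\|_2^2+\int_0^T\w t^{1+2\gamma}\|\dot u\|_2^2\,dt
\le K_\gamma.
\end{equation}

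\emph{Step 2.} We apply $D_t$ to the momentum equation in \eqref{mat} and test with
$v$ again. Using \eqref{id}, and \eqref{grad} with $w=\na\Pi$, we find
\begin{equation}\label{second}
\begin{split}
\frac12\frac d{dt}\int\rho|v|^2+\int2\mu|d(v)|^2
={}&\int2\mu\bigl(A^2+dA^T-d(b)\bigr):\na v\\
&+\int\na\Pi\cdot Av-\int\rho\,\dot b\cdot v.
\end{split}
\end{equation}
We claim that each term on the right is $\lesssim J$, where
$J=\|\na u\|_2\|\dot u\|_2\|\na\dot u\|_2$. For the first term this follows from
\eqref{L4} and \eqref{b}.

For the second, $\na\Pi=\na\pi-\QQ(\rho\dot u)$ with
$\pi=\Delta^{-1}\dive\dive(2\mu d)$, and $\|\pi\|_4\lesssim\|\na u\|_4$. Integrating
by parts in the term with $\pi$ and using \eqref{id},
\[
\Bigl|\int\na\Pi\cdot Av\Bigr|
\lesssim\|\na u\|_4^2\|\na v\|_2+\|\na u\|_2\|\dot u\|_4^2\lesssim J.
\]

For the third, \eqref{id} and $\tr A^3=0$ give
\[
\dive\dot b=D_t\tr A^2+\tr\bigl((\na b)A\bigr)=\dive\bigl(A(2\dot u+b)\bigr).
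\]
Together with \eqref{grad}, this shows that
$\dot b=\QQ(A(2\dot u+b))-\PP(A^Tb)$. Therefore
$\|\dot b\|_{4/3}\|v\|_4\lesssim\|\na u\|_2\|\dot u\|_4^2\lesssim J$, and the claim
is proved.

Since $\|\na\dot u\|_2^2=\|\na v\|_2^2+\|\na b\|_2^2$, it follows from
\eqref{second}, \eqref{b} and Young's inequality that
\[
\frac d{dt}\int\rho|v|^2+c\|\na\dot u\|_2^2\lesssim\|\na u\|_2^2\|\dot u\|_2^2.
\]
Multiply by $t\w t^{1+2\gamma}$ and integrate. As $\|v\|_2\le\|\dot u\|_2$,
\[
\int_0^Tt\w t^{1+2\gamma}\|\na\dot u\|_2^2\,dt
\lesssim\int_0^T\bigl(1+t\|\na u\|_2^2\bigr)\w t^{1+2\gamma}\|\dot u\|_2^2\,dt
\le(1+K_\gamma)K_\gamma
\]
by \eqref{H1}. This bound is again of the form $K_\gamma$.
\end{proof}

\begin{col}\label{colg}
Let $g(t)=\w t^{-1/2}\|\na u\|_2+\w t^{1/4}\|\dot u\|_4$. For
$0\le\sigma<\gamma\le\delta$,
\[
\int_0^T\w t^\sigma g\,dt\le\Bigl(\frac{K_\gamma}{\gamma-\sigma}\Bigr)^{1/2}.
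\]
In particular $\int_0^T\w t^{\delta/4}g\,dt\le C(E_0/\delta)^{1/2}\exp(CE_0)$.
\end{col}

\begin{proof}
Since $t^{1/2}\|\dot u\|_4^2\lesssim\|\dot u\|_2^2+t\|\na\dot u\|_2^2$, the two
propositions give $\int_0^Tt^{1/2}\w t^{1/2+2\gamma}g^2\,dt\le K_\gamma$. Now apply
the Cauchy-Schwarz inequality with
$\int_0^\infty t^{-1/2}\w t^{-1/2-2(\gamma-\sigma)}\,dt\lesssim1/(\gamma-\sigma)$.
For the last assertion take $\gamma=\delta/2<\frac14$.
\end{proof}

\section{The Lipschitz estimate for the velocity field}\label{sec3}

The main step is an estimate at a fixed time. Its constant does not depend on $p$.

\begin{lem}\label{key}
If $4/\alpha\le p<\infty$ and $2c_*p\,\e\le1$, then for every $t<T$,
\[
\|\na u\|_\infty+\frac1p\|\na u\|_{\dot B^0_{\infty,1}}
\lesssim\bigl(1+[\rho(t)]_\alpha\bigr)^{\frac2{\alpha p}}\,\w t^{\frac1p}g(t).
\]
\end{lem}

\begin{proof}
Let $\kappa=\w t^{1/p}g(t)$ and $\tau_hf=f(\cdot+h)-f$. The inequality
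$\|f\|_p\lesssim\|f\|_2+\|\na f\|_4$ holds for $p=2$ and $p=\infty$, hence uniformly
in $p$. We apply it to $G(\w t^{1/2}\,\cdot)$ and use Lemma \ref{stokes}:
\begin{equation}\label{Lp}
\|\na u\|_p\le2\|G\|_p
\lesssim\w t^{1/p}\bigl(\w t^{-1/2}\|G\|_2+\w t^{1/4}\|\na G\|_4\bigr)
\lesssim\kappa.
\end{equation}
We also have $\|\tau_hG\|_p\lesssim\kappa|h|^\alpha$. For $|h|\ge1$ this follows
from \eqref{Lp}. For $|h|\le1$ it follows by interpolation between
$\|\tau_hG\|_4\le|h|\,\|\na G\|_4$ and Morrey's inequality
$\|\tau_hG\|_\infty\lesssim|h|^{1/2}\|\na G\|_4$.

Since $\cT$ commutes with translations, \eqref{G} gives
\[
\tau_h\na u+\cT\bigl((\mu(\cdot+h)-1)\,\tau_h\na u\bigr)
=\tau_hG-\cT\bigl((\tau_h\mu)\na u\bigr).
\]
By \eqref{CZ}, the second term on the left has $L^p$ norm at most
$\frac12\|\tau_h\na u\|_p$. Therefore
\begin{equation}\label{diff}
\|\tau_h\na u\|_p\lesssim\kappa|h|^\alpha+p\,[\rho]_\alpha|h|^\alpha\|\na u\|_p
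\lesssim\kappa\,(\Lambda|h|)^\alpha,\qquad\Lambda^\alpha:=p\,(1+[\rho]_\alpha).
\end{equation}

The kernel of $\dot\Delta_j$ has mean zero, so \eqref{diff} implies
$\|\dot\Delta_j\na u\|_p\lesssim\kappa(\Lambda2^{-j})^\alpha$. Choose the integer
$k$ with $2^k\le\Lambda<2^{k+1}$. By Bernstein's inequality \eqref{bern}, by
\eqref{Lp}, and because $\alpha-2/p\ge\alpha/2$,
\begin{gather*}
\sum_{j\ge k}\|\dot\Delta_j\na u\|_\infty
\lesssim\kappa\sum_{j\ge k}2^{2j/p}(\Lambda2^{-j})^\alpha
\lesssim\kappa\Lambda^{2/p},\\
\|\dot S_k\na u\|_\infty\lesssim\kappa\Lambda^{2/p},\qquad
\sum_{j<k}\|\dot\Delta_j\na u\|_\infty\lesssim\kappa\sum_{j<k}2^{2j/p}
\lesssim p\,\kappa\Lambda^{2/p}.
\end{gather*}
Finally $\Lambda^{2/p}\le2^{2/\alpha}(1+[\rho]_\alpha)^{2/(\alpha p)}$, because
$p^{1/p}\le2$.
\end{proof}

\begin{prop}\label{proplip}
If $\bar C$ is large enough and $\e_0$ is small enough, then \eqref{small} implies
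the estimates \eqref{lip} on $(0,T)$.
\end{prop}

\begin{proof}
Let $V(t)=\int_0^t\|\na u\|_\infty\,dt'$. The flow of $u$ and its inverse have
Lipschitz constant at most $e^{V(t)}$, so
$1+[\rho(t)]_\alpha\le H_0e^{\alpha V(t)}$. If $p\ge4/\alpha+4/\delta$ and
$2c_*p\,\e\le1$, Lemma \ref{key} gives
\begin{equation}\label{ode}
V'+\frac1p\|\na u\|_{\dot B^0_{\infty,1}}\le f\,e^{2V/p},\qquad
f=CH_0^{\frac2{\alpha p}}\w t^{\frac1p}g.
\end{equation}
Here $\frac2{\alpha p}\le\frac12$ and $\frac1p\le\frac\delta4$. Once $\bar C$ exceeds
the constant in Corollary \ref{colg}, we thus have $\int_0^Tf\,dt\le C_1N$, with
$C_1$ independent of $p$ and $\bar C$. We now fix
\begin{equation}\label{p}
p=\frac4\alpha+\frac4\delta+4C_1N.
\end{equation}
Since $p\lesssim1/\delta+N$, the requirement $2c_*p\,\e\le1$ follows from
\eqref{small} when $\e_0$ is small. By \eqref{ode},
\[
1-e^{-2V(t)/p}=\frac2p\int_0^tV'e^{-2V/p}\,dt'\le\frac{2C_1N}p\le\frac12.
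\]
Hence $e^{2V/p}\le2$, and integrating \eqref{ode} gives \eqref{lip}.
\end{proof}

\begin{rmk}
If $\log H_0$ is added to $p$, then $H_0^{2/(\alpha p)}\le e^{2/\alpha}$. The same
proof therefore bounds $V$ under the condition
$\e\bigl(1/\delta+\log H_0+(E_0/\delta)^{1/2}e^{\bar CE_0}\bigr)\le\e_0$, in which
the H\"older norm of $\rho_0$ enters only through its logarithm.
\end{rmk}

\section{A blow-up criterion}\label{sec4}

Put $a=\rho-1$ and, for $s>1$,
\[
Z_s(t)=\|a\|_{\wt L^\infty_t(H^{s+1})}+\|u\|_{\wt L^\infty_t(H^s)}
+\|u\|_{\wt L^1_t(H^{s+2})}.
\]

\begin{prop}\label{blow}
Let $s>1$ and $T<\infty$. Let $(\rho,u)$ be a smooth solution on $[0,T)$ that lies
in $\cE^s_{T'}$ for all $T'<T$, with $m\le\rho\le M$ and $\mu(\rho)\ge\frac12$.
Suppose that
\[
\int_0^T\bigl(\|\na u\|_\infty+\|\dot u\|_2\bigr)\,dt\le B<\infty.
\]
Then $Z_s(T)$ is bounded in terms of $s$, $T$, $B$, $m$, $M$,
$\|\mu\|_{W^{2+[s],\infty}}$ and $\|\rho_0-1\|_{H^{s+1}}+\|u_0\|_{H^s}$. Moreover the
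solution extends beyond $T$ in the class $\cE^s$.
\end{prop}

\begin{proof}
In this proof constants may depend on the quantities just listed. Since $s>1$,
$\|\na a\|_\infty\le e^B\|\na\rho_0\|_\infty\lesssim1$, and likewise
$\|\na\mu\|_\infty\lesssim1$. By \eqref{comp},
$\|\mu-1\|_{H^{s+1}}\lesssim\|a\|_{H^{s+1}}$. Set
\[
X=1+\|a\|_{H^{s+1}}+\|u\|_{H^s},\qquad\phi=\|u\|_{W^{1,\infty}}+\|\dot u\|_2,\qquad
W=\|u\|_{H^{s+1}}+\phi X.
\]
As $\|u\|_\infty\lesssim\|u\|_2+\|\na u\|_\infty$, we have
$\int_0^T\phi\,dt\lesssim1$.

We first show that $\|\dot u\|_{H^{s-1}}\lesssim W$. By \eqref{mat},
\begin{equation}\label{loc}
\rho\Delta_j\dot u+\na\Delta_j\Pi=\Delta_j\dive(2\mu d)-[\Delta_j,a]\dot u.
\end{equation}
Testing with the solenoidal field
$\Delta_j\pa_tu=\Delta_j\dot u-\Delta_j\dive(u\otimes u)$ removes the pressure and
gives
\[
\|\Delta_j\dot u\|_2\lesssim2^j\|\Delta_j(u\otimes u)\|_2+2^j\|\Delta_j(\mu d)\|_2
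+\|[\Delta_j,a]\dot u\|_2.
\]
By \eqref{prod} and Lemma \ref{comm} with $\nu=s-1$, we get
$\|\dot u\|_{H^{s-1}}\lesssim W+\|\dot u\|_{H^{s-2}}$. The last term is absorbed by
interpolation between $H^{s-1}$ and $L^2$.

Next let $u_j=\Delta_ju$ and $a_j=\Delta_ja$. The transport equation and
\eqref{loc} become
\begin{gather*}
D_ta_j=-[\Delta_j,u]\cdot\na a,\\
\rho D_tu_j-\dive\bigl(2\mu d(u_j)\bigr)+\na\Delta_j\Pi
=-[\Delta_j,a]\dot u-\rho[\Delta_j,u]\cdot\na u
+2\dive\bigl([\Delta_j,\mu-1]d\bigr).
\end{gather*}
Lemma \ref{comm}, with $\nu=s$ for the first two terms below and $\nu=s+1$ for the
last two, gives
\[
\|[\Delta_j,a]\dot u\|_2+\|[\Delta_j,u]\cdot\na u\|_2
+2^j\|[\Delta_j,\mu-1]d\|_2+2^j\|[\Delta_j,u]\cdot\na a\|_2\lesssim c_j2^{-js}W.
\]
We test the two equations with $a_j$ and $u_j$. We have
$\|\na u_j\|_2\approx2^j\|u_j\|_2$ for $j\ge0$, while $\|u_{-1}\|_2\lesssim W$.
Hence, for all $j\ge-1$,
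\begin{multline*}
2^j\|a_j\|_{L^\infty_t(L^2)}+\|u_j\|_{L^\infty_t(L^2)}+2^{2j}\|u_j\|_{L^1_t(L^2)}\\
\lesssim2^j\|a_j(0)\|_2+\|u_j(0)\|_2+2^{-js}\int_0^tc_jW\,dt'.
\end{multline*}
Multiplying by $2^{js}$ and taking the $\ell^2$ norm, we obtain
\[
Z_s(t)\lesssim1+\|u\|_{L^1_t(H^{s+1})}+\int_0^t\phi X\,dt'.
\]
In particular $Z_s(t)<\infty$ for $t<T$. Splitting frequencies at $2^k$ gives
$\|u\|_{L^1_t(H^{s+1})}\lesssim2^{-k}Z_s(t)+2^{k(s+1)}T\|u_0\|_2$, and the first
term is absorbed for large $k$. Since $X\lesssim1+Z_s$, Gronwall's lemma bounds
$Z_s(T)$.

Finally, $\pa_ta=-u\cdot\na a$ and $\pa_tu=\dot u-u\cdot\na u$ belong to
$L^1(0,T;L^2)$, so each dyadic block of $(a,u)$ has a limit as $t\to T$. Because
$Z_s(T)<\infty$, the dyadic series converges in $H^{s+1}\times H^s$ uniformly in
$t$. Thus $(a,u)(t)$ has a limit in that space, and Theorem \ref{local} continues
the solution.
\end{proof}

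\section{The proof of Theorem \ref{main}}\label{sec5}

We begin with the remaining a priori bounds.

\begin{prop}\label{H2}
Let $(\rho,u)$ be a smooth solution on $[0,T)$ whose data satisfy the assumptions
of Theorem \ref{main}. Then $\na\rho$ is bounded in $L^\infty(0,T;L^r)$, and
$\na^2u$, $\pa_tu$, $\na\Pi$ are bounded in $L^1(0,T;L^2)\cap L^2(0,T;L^2)$. The
bounds depend only on $m$, $M$, $\|\mu'\|_{L^\infty}$, $\alpha$, $\delta$, $r$ and
upper bounds for $E_0$, $H_0$, $\|\na\rho_0\|_r$.
\end{prop}

\begin{proof}
Constants may now depend on these quantities. By Proposition \ref{proplip},
$\|\na\rho(t)\|_r\le e^{V(t)}\|\na\rho_0\|_r\lesssim1$. Define $n$ by
$\frac1n=\frac12-\frac1r$. The assumption on $r$ says that $0<\frac1n<\delta$. We
test $\mu\Delta u-\na\Pi=\rho\dot u-2d\na\mu$ with $\Delta u$, and then read off
$\na\Pi$ from the same equation:
\begin{equation}\label{ell}
\|\na^2u\|_2+\|\na\Pi\|_2\lesssim\|\dot u\|_2+\|\na u\|_n.
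\end{equation}
By Proposition \ref{hoff}, $\|\dot u\|_2$ is bounded in $L^1\cap L^2(0,T)$.

Let $p$ be given by \eqref{p}. If $n\le p$, then \eqref{Lp} holds with $n$ in place
of $p$, so $\|\na u\|_n\lesssim\w t^{1/n}g$. If $n>p$, then
$\|\na u\|_n\le\|\na u\|_p+\|\na u\|_\infty\lesssim\w t^{1/p}g+V'$. In both cases
$\|\na u\|_n$ is bounded in $L^1(0,T)$, by Corollary \ref{colg} with
$\gamma=\delta$ and Proposition \ref{proplip}. This gives the $L^1$ bound for the
left side of \eqref{ell}.

Inserting $\|\na u\|_n\lesssim\|\na u\|_2^{2/n}\|\na^2u\|_2^{1-2/n}$ in \eqref{ell}
shows that its left side is also $\lesssim\|\dot u\|_2+\|\na u\|_2$. This gives the
$L^2$ bound. The bounds for $\pa_tu=\dot u-u\cdot\na u$ follow from
$\|u\cdot\na u\|_2\le\|u\|_2\|\na u\|_\infty$ and
$\|u\cdot\na u\|_2\lesssim\|u\|_{H^1}\|\na u\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Mollify $\rho_0$, $u_0$ and $\mu$ at scale $\eta$, and add a
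constant to $\mu^\eta$ so that $\mu^\eta(1)=1$. Only the values of $\mu^\eta$ near
$[m,M]$ matter, and they are positive for small $\eta$. Mollification preserves
$m\le\rho_0\le M$ and does not increase $E_0$, $H_0$, $\|\na\rho_0\|_r$ or the
bounds on the derivatives of $\mu$. Since $\rho_0$ is uniformly continuous,
$\|\mu^\eta(\rho_0^\eta)-1\|_\infty\to\e$. After halving $\e_0$, we may therefore
apply Sections \ref{sec2} and \ref{sec3} to the smooth solutions
$(\rho^\eta,u^\eta)$ given by Theorem \ref{local}. These solutions are global by
Propositions \ref{hoff}, \ref{proplip} and \ref{blow}. They satisfy \eqref{energy},
\eqref{H1}, \eqref{lip} and Proposition \ref{H2} uniformly in $\eta$.

In particular $u^\eta$ is bounded in $L^\infty(H^1)$ and $\pa_tu^\eta$ in
$L^2(L^2)$, while $\na\rho^\eta$ is bounded in $L^\infty(L^r)$ and
$\pa_t\rho^\eta=-u^\eta\cdot\na\rho^\eta$ in $L^\infty(L^2)$. By Ascoli's theorem,
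along a subsequence $u^\eta\to u$ in $C([0,T];L^2_{loc})$ for every $T$, and
$\rho^\eta\to\rho$ locally uniformly. Also $\na^2u^\eta$, $\pa_tu^\eta$ and
$\na\Pi^\eta$ converge weakly in $L^2(L^2)$. The limit solves \eqref{NS}. It
inherits \eqref{lip} and the other bounds by weak lower semicontinuity and Fatou's
lemma.

It remains to check continuity in time. From $u\in L^2_{loc}(H^2)$ and
$\pa_tu\in L^2(L^2)$ we get $u\in C(H^1)$. From $\pa_t\rho\in L^\infty(L^2)$ we get
$\rho-1\in C(L^2)$, so $\na\rho$ is weakly continuous in $L^r$. Since $\rho$ is
transported by a measure-preserving bi-Lipschitz flow,
\[
\|\na\rho(t)\|_r\le e^{|V(t)-V(t')|}\|\na\rho(t')\|_r\quad\text{for all }t,t'\ge0.
\]
Hence $\|\na\rho\|_r$ is continuous, and $\na\rho\in C(L^r)$ by uniform convexity.
Continuity in $L^\infty$ follows by Sobolev embedding. This proves \eqref{class}.

\smallskip
\emph{Higher regularity.} Under the additional assumptions, construct
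$(\rho^\eta,u^\eta)$ in the class $\cE^{\max(s,6)}$. For each $T<\infty$,
Proposition \ref{blow} bounds $Z_s(T)$ uniformly in $\eta$, so $Z_s(T)<\infty$ for
the limit. Each dyadic block of $(\rho-1,u)$ is continuous in time, and the dyadic
series converges uniformly on $[0,T]$ in $H^{s+1}\times H^s$. Thus
$(\rho,u)\in\cE^s_T$.

\smallskip
\emph{Uniqueness.} Let $(\rho,u)$ be the solution just constructed, and let
$(\bar\rho,\bar u)$ be any solution in the class \eqref{class} with the same data.
Let $I$ be the closure of the range of $\rho_0$, which contains $1$. By the chain
rule $\int\operatorname{dist}(\bar\rho,I)^2\,dx$ is conserved, so $\bar\rho$ takes
its values in $I$. Hence $m\le\bar\rho\le M$ and
$\bar\mu:=\mu(\bar\rho)\ge\frac12$. The differences $\varrho=\bar\rho-\rho$ and
$w=\bar u-u$ satisfy
\begin{gather*}
\pa_t\varrho+\bar u\cdot\na\varrho=-w\cdot\na\rho,\\
\bar\rho(\pa_tw+\bar u\cdot\na w)-\dive\bigl(2\bar\mu d(w)\bigr)+\na(\bar\Pi-\Pi)
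=-\varrho\dot u-\bar\rho\,w\cdot\na u+\dive\bigl(2(\bar\mu-\mu)d\bigr).
\end{gather*}
Fix $\ell\in(2,r)$. Since $H^1\subset L^k$ for $2\le k<\infty$, these equations give
$\frac d{dt}\|\varrho\|_\ell\lesssim\|w\|_{H^1}$ and
\[
\frac d{dt}\|\sqrt{\bar\rho}\,w\|_2^2+\|\na w\|_2^2
\lesssim\|\na u\|_\infty\|w\|_2^2
+\|\varrho\|_\ell\bigl(\|\dot u\|_2+\|\na u\|_{H^1}\bigr)\|w\|_{H^1}.
\]
By Young's inequality, $Y=\|\sqrt{\bar\rho}\,w\|_2^2+\|\varrho\|_\ell^2$ satisfies
\[
Y'\lesssim\bigl(1+\|\na u\|_\infty+\|\dot u\|_2^2+\|\na u\|_{H^1}^2\bigr)Y.
\]
The coefficient is locally integrable in time and $Y(0)=0$. Hence $Y=0$, and then
$\na\bar\Pi=\na\Pi$.
\end{proof}

\appendix
\section{Littlewood-Paley analysis}

We use the notation of \cite[Chapter 2]{BCD}. The homogeneous dyadic blocks and
low-frequency cut-offs are $\dot\Delta_j$ and $\dot S_j$, $j\in\mathbb Z$. The
inhomogeneous ones are $\Delta_j$, $j\ge-1$, and $S_j=\sum_{k<j}\Delta_k$. We set
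\[
\|f\|_{\dot B^0_{\infty,1}}=\sum_{j\in\mathbb Z}\|\dot\Delta_jf\|_\infty,\qquad
\|f\|_{\wt L^q_t(H^s)}
=\Bigl(\sum_{j\ge-1}2^{2js}\|\Delta_jf\|_{L^q(0,t;L^2)}^2\Bigr)^{1/2}.
\]
The symbol $(c_j)$ denotes a nonnegative sequence, possibly depending on time,
with $\sum c_j^2\le1$.

Young's convolution inequality gives Bernstein's inequality, with a constant
independent of $p\in[1,\infty]$:
\begin{equation}\label{bern}
\|\dot\Delta_jf\|_\infty\le C2^{2j/p}\|\dot\Delta_jf\|_p,\qquad
\|\dot S_jf\|_\infty\le C2^{2j/p}\|f\|_p.
\end{equation}
For $\nu>0$ we have the product estimate \cite[Chapter 2]{BCD}
\begin{equation}\label{prod}
\|fh\|_{H^\nu}\lesssim\|f\|_\infty\|h\|_{H^\nu}+\|f\|_{H^\nu}\|h\|_\infty.
\end{equation}
If $F\in W^{k,\infty}(\R)$ for an integer $k>\nu>0$, and $F(0)=0$, then
\begin{equation}\label{comp}
\|F(f)\|_{H^\nu}\le C\bigl(\nu,k,\|F\|_{W^{k,\infty}},\|f\|_\infty\bigr)\|f\|_{H^\nu}.
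\end{equation}
Indeed, comparing $F(f)$ with $F(S_jf)$ and using Moser's inequality
$\|F(S_jf)\|_{H^k}\lesssim\|S_jf\|_{H^k}$, we get
\[
\|\Delta_jF(f)\|_2\lesssim\|f-S_jf\|_2+2^{-jk}\|S_jf\|_{H^k}
\lesssim c_j2^{-j\nu}\|f\|_{H^\nu}.
\]

The last fact is a standard commutator estimate; compare \cite[Lemma 2.100]{BCD}.

\begin{lem}\label{comm}
For $\nu>0$ and functions $f,h$ on $\R^2$,
\[
\|[\Delta_j,f]h\|_2\lesssim c_j2^{-j\nu}\Bigl(\|\na f\|_\infty\|h\|_{H^{\nu-1}}
+\min\bigl\{\|f\|_{H^\nu}\|h\|_\infty,\ \|f\|_{H^{\nu+1}}\|h\|_2\bigr\}\Bigr).
\]
\end{lem}

\begin{proof}
By Bony's decomposition,
\[
[\Delta_j,f]h=\sum_{|k-j|\le4}[\Delta_j,S_{k-1}f]\Delta_kh
+\sum_{k\ge j-4}\bigl(\Delta_j(\Delta_kf\,S_{k+2}h)
-\Delta_kf\,S_{k+2}\Delta_jh\bigr).
\]
By the mean value theorem, each term of the first sum has $L^2$ norm
$\lesssim2^{-j}\|\na f\|_\infty\|\Delta_kh\|_2$. Each term of the second sum has
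$L^2$ norm $\lesssim\|\Delta_kf\|_2\|h\|_\infty$, and also
$\lesssim\|\Delta_kf\|_\infty\|h\|_2\lesssim2^k\|\Delta_kf\|_2\|h\|_2$. Since
$\nu>0$, Young's inequality for series gives the result.
\end{proof}

\end{document}
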